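\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\cp}{\mathfrak c_p}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
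\DeclareMathOperator{\re}{Re}

\title{The Cotangent Constant and Exact Norms of Dunkl Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $L^p$ norms of the Dunkl Riesz transforms for all $p$ near $1$ and near $\infty$. For every root system and every nonnegative multiplicity, each directional transform has norm exactly $\cot(\pi/2p^*)$ once $p^*$ is large enough. No invariance of the input is assumed. In dimension one the threshold for $p^*$ is an absolute constant. In these ranges, the results answer a question of D'Emilio and Wick and confirm a conjecture of Ba\~nuelos and Os\k{e}kowski. The main tool is a stability theorem: for large $p^*$, the cotangent bound survives, with no loss, the addition of a weakly singular kernel and of a subcritical long-range kernel. Subcriticality in the Dunkl setting follows from a first moment estimate for the Dunkl process.
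\end{abstract}

\subjclass[2020]{Primary 42B20; Secondary 42A50, 33C52, 60G44}
\keywords{Dunkl Riesz transforms, Dunkl processes, Pichorides' constant, sharp inequalities}
\maketitle

\section{Introduction}

This paper determines the exact $L^p$ norms of the Dunkl Riesz transforms when $p$ is close to $1$ or to $\infty$. The Euclidean model is well understood. Pichorides \cite{Pi}, and independently Cole, showed that the norm of the Hilbert transform on $L^p(\R)$ is
\[
\cp:=\cot\Bigl(\frac{\pi}{2p^*}\Bigr),\qquad p^*:=\max\Bigl\{p,\frac p{p-1}\Bigr\}.
\]
Each Riesz transform on $\R^n$ has the same norm. Iwaniec and Martin \cite{IM} proved this by the method of rotations, and Ba\~nuelos and Wang \cite{BW} obtained the upper bound from orthogonal, differentially subordinate martingales.

In Dunkl's theory \cite{Du}, a root system $\RR$ with reflection group $G$ and a multiplicity $\kappa\ge0$ determine a measure $dw$, differential-difference operators $T_\xi$ and a Laplacian $\Delta_\kappa$. The Riesz transform in the direction of a unit vector $\xi$ is
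\[
R_\xi:=-T_\xi(-\Delta_\kappa)^{-1/2}.
\]
Its $L^p$ theory began in \cite{TX,AS}. Hejna \cite{He} proved dimension-free bounds, and Mukherjee \cite{Mk} treated the weak-type endpoint. Neither Euclidean proof of the sharp bound carries over. Dunkl translations are not $L^p$ isometries, and the Dunkl process jumps. D'Emilio and Wick \cite{DW} overcame the failure of differential subordination with a compensated Bellman argument, which gives
\begin{equation}\label{eq:DW}
\|R_{e_j}\|_{L^p(dw)\to L^p(dw)}\le 2(p^*-1)\Bigl(1+\sum_{\alpha\in\RR_+}\kappa(\alpha)\alpha_j^2\Bigr)^{1/2}.
\end{equation}
They also obtained $2(p^*-1)$ on $G$-invariant functions and $4(p^*-1)$ in dimension one. Whether the constant $\cp$ holds, even on invariant functions, is left open in \cite[Section 5]{DW}.

The only exact result we know for $\kappa\neq0$ and $p\ne2$ concerns even functions on the line, where $R_\xi$ reduces to the Bessel conjugate operator. Ba\~nuelos and Os\k{e}kowski \cite{BO} proved that this operator has norm $\cp$ for $p\ge3$. They showed that its norm is asymptotic to $\cp$ as $p\to1$, and conjectured equality for all $1<p<\infty$.

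\subsection{Main results and technical novelties}

Roots of multiplicity zero affect neither $dw$ nor $R_\xi$, and we discard them throughout. Our first result covers all root systems and all inputs.

\begin{atheorem}\label{A}
For every root system $\RR\subset\R^n$ and every multiplicity $\kappa\ge0$ there is $p_0=p_0(n,\RR,\kappa)<\infty$ such that
\[
\|R_\xi\|_{L^p(dw)\to L^p(dw)}=\cot\Bigl(\frac{\pi}{2p^*}\Bigr)
\]
for every unit vector $\xi$ and every $1<p<\infty$ with $p^*\ge p_0$. In particular, the cotangent bound holds on $G$-invariant functions. It is sharp on that subspace whenever $G\xi\subset\{\pm\xi\}$.
\end{atheorem}

Thus the dependence on the root system in \eqref{eq:DW} disappears from the norm for large $p^*$, and remains only in the threshold. On the line it disappears from the threshold as well.

\begin{atheorem}[The one-dimensional case]\label{B}
There is an absolute constant $p_1$ such that the Dunkl Hilbert transform $H_\kappa$ has norm $\cp$ on $L^p(\R,|x|^{2\kappa}dx)$ for all $\kappa\ge0$ and all $p^*\ge p_1$. The same is true of its restriction to even functions. Hence the conjecture of \cite{BO} holds, for all orders, on a fixed interval $1<p\le p_1/(p_1-1)$.
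\end{atheorem}

For the vector $\mathbf R=(R_{e_1},\dots,R_{e_n})$ we obtain the sharp asymptotic constant as $p\to\infty$. Let $m_{n,p}$ be the $L^p$ norm of a coordinate function on the unit sphere with its uniform probability measure.

\begin{acorollary}\label{C}
If $p^*\ge p_0$, the norm of $\mathbf R$ from real $L^p(dw)$ to $L^p(dw;\ell^2_n)$ lies between $\cp$ and $\cp/m_{n,p}$. It is therefore asymptotic to $2p/\pi$ as $p\to\infty$, for every root system.
\end{acorollary}

These results do not settle the two problems for all exponents. We prove no new upper bound for $p^*$ below the thresholds. We do not compute $p_0$ or $p_1$, and we claim no uniformity of $p_0$ in the root system.

By duality it suffices to treat $p$ near $1$. Away from the reflection hyperplanes, $R_\xi$ is the Euclidean Riesz transform plus a weakly singular error. The Euclidean part already exhausts the constant $\cp$, so the triangle inequality cannot give an exact result, however small the error is.

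Our first ingredient, Theorem~\ref{thm:stab}, removes this loss. We prove that Pichorides' inequality on an interval has a remainder of nearly maximal size, governed by the mean of $|f|$. A convex combination over all small scales then leaves a reserve of order $\cp$ at each of them. Since $\cp\to\infty$, these reserves pay for any weakly singular error. The reserve at the top scale pays for a long-range kernel of norm at most $(1-\vartheta)\cp$.

The second ingredient shows that the long-range part of $R_\xi$ has this size, even after absolute values are taken. Near hyperplanes of total multiplicity $\gamma'$, the measure of their neighbourhood scales with exponent at least $1+2\gamma'$. The kernel, on the other hand, has mass strictly less than $\frac2\pi(1+2\gamma')$ per logarithmic scale. We prove this in Lemma~\ref{lem:moment} by compensating the reflection jumps of the Dunkl process.

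Several ideas are borrowed. We use Pichorides' pointwise inequality and the method of rotations. Averaging over random partitions is familiar from \cite{Pe}, and splitting into local and global parts from \cite{Mu}. Convex combinations of rescaled Hilbert transforms appear in \cite[Section 4.2]{BO}, where a bounded remainder is left over and yields the asymptotic result quoted above. The new point is that such remainders can be absorbed exactly. Our treatment of the jumps through the L\'evy kernel follows \cite{DW}.

\subsection{Structure of the paper}
Section~\ref{s2} collects the facts on the heat kernel that we need, and Section~\ref{s3} contains two estimates for the Dunkl process. The stability theorem, which involves no Dunkl theory, is proved in Section~\ref{s4}. Theorem~\ref{A} and Corollary~\ref{C} are proved in Section~\ref{s5}, and Theorem~\ref{B} in Section~\ref{s6}.

\section{The Dunkl setting}\label{s2}

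We refer to \cite{Ro} for background. Since the case $\kappa=0$ is classical, we assume that $\RR\neq\emptyset$ and $\kappa>0$. The roots satisfy $|\alpha|^2=2$, and $\sigma_\alpha x=x-\ip\alpha x\alpha$. Sums and products over $\alpha$ run over a positive subsystem $\RR_+$. Put
\[
w(x):=\prod_\alpha|\ip\alpha x|^{2\kappa(\alpha)},\qquad dw:=w\,dx,\qquad \gamma:=\sum_\alpha\kappa(\alpha),\qquad \mathbf N:=n+2\gamma .
\]
The Dunkl operators are
\[
T_\xi f(x)=\partial_\xi f(x)+\sum_\alpha\kappa(\alpha)\ip\alpha\xi\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x},
\]
and $\Delta_\kappa=\sum_jT_{e_j}^2$ satisfies
\begin{equation}\label{eq:gen}
\tfrac12\Delta_\kappa f(z)=\tfrac12\Delta f(z)+\sum_\alpha\frac{\kappa(\alpha)}{\ip\alpha z^2}\bigl(f(\sigma_\alpha z)-f(z)+\ip\alpha z\partial_\alpha f(z)\bigr).
\end{equation}
We have $R_\xi^*=-R_\xi$. Also $R_\xi$ preserves real functions, so its real and complex $L^p$ norms agree, and we work with real functions. In Sections~\ref{s2}, \ref{s3} and~\ref{s5}, the constants $c,C>0$ depend only on $n,\RR,\kappa$. They never depend on $p$ or $\xi$.

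\subsection{Geometry and heat kernel bounds}
Set
\[
d(x,y):=\min_{\sigma\in G}|x-\sigma y|,\qquad \delta(x):=\min_\alpha\frac{|\ip\alpha x|}{\sqrt2},\qquad \Omega:=\{\delta>0\}.
\]
Thus $\delta$ is the distance to the reflection hyperplanes. It is $G$-invariant, $|\delta(x)-\delta(y)|\le d(x,y)$, and $|\nabla\log w|\le C/\delta$. If $x$ and $y$ lie in the same closed Weyl chamber, then $d(x,y)=|x-y|$. The invariant function
\[
w_r(y):=\prod_\alpha(|\ip\alpha y|+r)^{2\kappa(\alpha)}
\]
satisfies $w(B(y,r))\asymp r^nw_r(y)$ and
\begin{equation}\label{eq:temp}
w(x)\le w_r(x)\le\bigl(1+\sqrt2\,d(x,y)/r\bigr)^{2\gamma}w_r(y).
\end{equation}
We write
\[
\GG_r(x,y):=\frac{e^{-c\,d(x,y)^2/r^2}}{r^nw_r(y)},
\]
where $c$ may decrease from one occurrence to the next. With this convention, \eqref{eq:temp} shows that $\GG_r$ is symmetric up to constants and absorbs powers of $1+d/r$. It also gives $\int\GG_r(x,y)\,dw(x)\le C$ and $\int\GG_r(x,z)\GG_r(z,y)\,dw(z)\le C\GG_r(x,y)$. We shall use the one-dimensional estimate
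\begin{equation}\label{eq:gauss}
r^{-n}\int_{\R^n}e^{-c|x-y|^2/r^2}|\ip\alpha x|^a\,dx\le C_a(|\ip\alpha y|+r)^a,\qquad a>-1 .
\end{equation}

Let $h_t(x,y)$ be the kernel of $H_t=e^{t\Delta_\kappa/2}$ with respect to $dw$. It is positive and symmetric.

\begin{theorem}[{\cite[Theorem 4.1]{ADH}, \cite[Theorem 3.1]{DH}}]\label{thm:heat}
For all $x,y\in\R^n$ and $r>0$,
\[
h_{r^2}(x,y)\le C\Bigl(1+\frac{|x-y|}r\Bigr)^{-2}\GG_r(x,y),\qquad |\nabla_yh_{r^2}(x,y)|\le \frac Cr\,\GG_r(x,y).
\]
\end{theorem}

\subsection{The Riesz kernel}
Put $Q_r:=-\sqrt{2/\pi}\,r\,T_\xi H_{r^2}$. By Plancherel's theorem for the Dunkl transform,
\begin{equation}\label{eq:RQ}
R_\xi=\int_0^\infty Q_r\,\frac{dr}r\qquad\text{strongly on }L^2(dw).
\end{equation}
In terms of the Dunkl kernel $E_\kappa$, we have $h_t(x,y)=c_\kappa^{-1}t^{-\mathbf N/2}e^{-(|x|^2+|y|^2)/2t}E_\kappa(x,y/t)$. Hence $T_\xi^xh_t=t^{-1}\ip{y-x}\xi h_t$, and $Q_r$ has the antisymmetric kernel
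\[
Q_r(x,y)=\sqrt{\frac2\pi}\,\frac{\ip{x-y}\xi}{r}\,h_{r^2}(x,y).
\]
Theorem~\ref{thm:heat} gives
\begin{equation}\label{eq:Q}
|Q_r(x,y)|\le C\Bigl(1+\frac{|x-y|}r\Bigr)^{-1}\GG_r(x,y),\qquad |\nabla_{x,y}Q_r(x,y)|\le\frac Cr\,\GG_r(x,y).
\end{equation}
For the gradient in $y$, write $Q_r=\sqrt2\,Q_{r/\sqrt2}H_{r^2/2}$ and differentiate the second factor. The gradient in $x$ follows by antisymmetry.

The Euclidean analogues are the heat kernel $\mathsf g_t(z)=(2\pi t)^{-n/2}e^{-|z|^2/2t}$, the kernel $Q_r^0(z)=\sqrt{2/\pi}\,r^{-1}\ip z\xi\mathsf g_{r^2}(z)$, and the Riesz kernel
\[
K(z)=\int_0^\infty Q^0_r(z)\frac{dr}r=a_n\frac{\ip z\xi}{|z|^{n+1}},\qquad a_n:=\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}} .
\]

\section{The probabilistic set-up}\label{s3}

Let $X$ be the Dunkl process. Under $\mathbb P_y$, the law of $X_t$ is $h_t(y,x)\,dw(x)$. It\^o's formula \cite{GY} gives
\begin{equation}\label{eq:dynkin}
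\E_y\Phi(t,X_t)=\Phi(0,y)+\int_0^t\E_y\bigl(\partial_s\Phi+\tfrac12\Delta_\kappa\Phi\bigr)(s,X_s)\,ds
\end{equation}
for smooth $\Phi$ with compact support in space. A radial cutoff extends \eqref{eq:dynkin} to smooth $\Phi$ whose first and second derivatives are bounded.

\subsection{Short times}

\begin{lemma}\label{lem:short}
If $y\in\Omega$, $|x-y|<\delta(y)/10$ and $r\le\delta(y)$, then
\[
|h_{r^2}(x,y)w(x)-\mathsf g_{r^2}(x-y)|\le C\frac r{\delta(y)}\,r^{-n}e^{-c|x-y|^2/r^2}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(y)$, $t=r^2$ and $B=B(y,\delta/2)$. Choose $\chi\in C_c^\infty(B)$, equal to $1$ on $B(y,\delta/4)$, with $|\nabla^j\chi|\le C\delta^{-j}$ for $j\le2$. For $0<\varepsilon<t$, apply \eqref{eq:dynkin} to
\[
\Phi(s,z)=\chi(z)\,\mathsf g_u(z-x),\qquad u:=t+\varepsilon-s\le2\delta^2 .
\]
On the orbit of $B$ we have $|\ip\alpha z|\ge c\delta$ for all $\alpha$. Since $\mathsf g$ solves the heat equation, \eqref{eq:gen} gives
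\[
\bigl|\partial_s\Phi+\tfrac12\Delta_\kappa\Phi\bigr|(s,z)\le\frac C{\delta\sqrt u}\sum_{\sigma\in G}\ind_B(\sigma z)\,u^{-n/2}e^{-c|\sigma z-x|^2/u}.
\]
If $\sigma z\in B$, then $w(z)\le Cw(y)$ and $d(y,z)=|\sigma z-y|$. Theorem~\ref{thm:heat} therefore gives $h_s(y,z)w(z)\le Cs^{-n/2}e^{-c|\sigma z-y|^2/s}$. Convolving the two Gaussians, we bound the integral in \eqref{eq:dynkin} by
\[
C\,t^{-n/2}e^{-c|x-y|^2/t}\int_0^t\frac{ds}{\delta\sqrt{t-s}} .
\]
Now let $\varepsilon\to0$.
\end{proof}

\subsection{The first moment}
In the Euclidean case $\int|Q_r^0|=2/\pi$. The next lemma bounds what the jumps can add. The strict gain $c_0$ is essential.

\begin{lemma}\label{lem:moment}
There is $c_0\in(0,1)$ such that, for $y\in\Omega$ and $r>0$,
\[
\int|Q_r(x,y)|\,dw(x)\le\frac2\pi\Bigl(1+\sum_\alpha2\kappa(\alpha)\min\Bigl\{1-c_0,\frac{Cr}{|\ip\alpha y|}\Bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}
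By scaling we may take $r=1$. The left side is then $\sqrt{2/\pi}\,\E_y|\ip{X_1-y}\xi|$. Let $Z$ be a standard normal variable and put $\psi(s,m):=\E|m+\sqrt{1+\varepsilon-s}\,Z|$. For $0\le s<1$,
\[
\partial_s\psi+\tfrac12\psi_{mm}=0,\qquad|\psi_m|\le1,\qquad0\le\psi_{mm}\le A_s:=\sqrt{\frac2{\pi(1-s)}} .
\]
Apply \eqref{eq:dynkin} to $\Phi(s,z)=\psi(s,\ip{z-y}\xi)$. The Brownian part of \eqref{eq:gen} cancels $\partial_s\Phi$. The reflection $\sigma_\alpha$ changes $m$ by $h=-\ip\alpha z\ip\alpha\xi$, and $|h|\le\sqrt2|\ip\alpha z|$. The corresponding bracket in \eqref{eq:gen} is
\[
\psi(s,m+h)-\psi(s,m)-\psi_m(s,m)h\le\min\{\tfrac12A_sh^2,\,2|h|\}.
\]
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:mom}
\E_y|\ip{X_1-y}\xi|\le\sqrt{\frac2\pi}+\int_0^1\E_y\sum_\alpha\kappa(\alpha)\min\Bigl\{A_s,\frac{2\sqrt2}{|\ip\alpha{X_s}|}\Bigr\}\,ds .
\end{equation}

The sum is a $G$-invariant function of $X_s$. We may thus replace $X_s$ by the point $\widehat X_s$ of its orbit in the closed chamber of $y$. By Theorem~\ref{thm:heat}, the Lebesgue density of $\widehat X_s$ at $z$ is at most
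\[
Cs^{-n/2}e^{-c|z-y|^2/s}\frac{w(z)}{w_{\sqrt s}(y)}\le Cs^{-n/2}e^{-c|z-y|^2/s}\Bigl(\frac{|\ip\alpha z|}{|\ip\alpha y|+\sqrt s}\Bigr)^{2\kappa(\alpha)},
\]
with a smaller $c$ on the right. Since $\kappa(\alpha)>0$, we can use \eqref{eq:gauss} with $a=2\kappa(\alpha)-1$ to get
\[
\E_y|\ip\alpha{\widehat X_s}|^{-1}\le\frac C{|\ip\alpha y|+\sqrt s}.
\]
The contribution of $\alpha$ to \eqref{eq:mom} is therefore at most
\[
\kappa(\alpha)\min\Bigl\{\int_0^1\min\{A_s,Cs^{-1/2}\}\,ds,\ \frac C{|\ip\alpha y|}\Bigr\}.
\]
As $A_s\to\infty$ when $s\to1$, the last integral is strictly less than $\int_0^1A_s\,ds=2\sqrt{2/\pi}$. This proves the lemma.
\end{proof}

We shall compare this mass with the logarithmic derivative in $r$ of $(\delta+r)w_r$, namely
\[
\Sigma_r(y):=\frac r{\delta(y)+r}+\sum_\alpha\frac{2\kappa(\alpha)\,r}{|\ip\alpha y|+r}\le1+2\gamma .
\]

\begin{corollary}\label{cor:mass}
There are $c_*\in(0,1]$ and functions $e_r(y)\ge0$ with $\int_{\delta(y)}^\infty e_r(y)\frac{dr}r\le C$ such that
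\[
\int|Q_r(x,y)|\,dw(x)\le\frac2\pi\bigl(\Sigma_r(y)-c_*\bigr)+e_r(y),\qquad y\in\Omega,\quad r\ge\delta(y).
\]
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:moment}, use
\[
1\le\frac r{\delta(y)+r}+\frac{\delta(y)}r,\qquad
\min\Bigl\{1-c_0,\frac{Cr}a\Bigr\}\le\frac{(1-c_0)r}{a+r}+C'\min\Bigl\{\frac ra,\frac ar\Bigr\}
\]
with $a=|\ip\alpha y|$. The last terms of these two inequalities form $e_r$. For one root we have $a=\sqrt2\,\delta(y)$, and then $r/(a+r)\ge1/3$. So we may take $c_*=\min\{1,\frac23c_0\min\kappa\}$.
\end{proof}

\section{Stability of the cotangent constant}\label{s4}

In this section $1<p\le3/2$ and $q=p/(p-1)$. Thus $\cp=\tan(\pi/2p)$, and $\cp/q\to2/\pi$ as $q\to\infty$.

\subsection{Pichorides' inequality with a remainder}
For a bounded interval $I$, let $\av\cdot_I$ denote the mean over $I$, and let
\[
\mathcal H_If(s):=\mathrm{p.v.}\frac1{|I|}\int_I\cot\Bigl(\frac{\pi(s-s')}{|I|}\Bigr)f(s')\,ds'
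\]
be the periodic conjugate function.

\begin{lemma}\label{lem:circle}
For every $\varepsilon>0$ there is $q_\varepsilon$ such that, for $q\ge q_\varepsilon$, every real $f\in L^p(I)$ and every constant $h\ge0$,
\[
\bigl\langle(|\mathcal H_If|+h)^p\bigr\rangle_I\le\cp^p\av{|f|^p}_I+(1+\varepsilon)h^p-(1-\varepsilon)\cp^p\av{|f|}_I^p .
\]
\end{lemma}

\begin{proof}
Identify $I$ with the unit circle. By density and homogeneity, we may assume that $u=f$ is a trigonometric polynomial with $\av{|u|}=1$. Put $v=\mathcal H_If$. Then $u+iv$ is an analytic polynomial, real at the origin. Kolmogorov's inequality gives $\av{|v|^{1/2}}\le C$. Since $p-1\le1/2$, Jensen's inequality yields
\begin{equation}\label{eq:kol}
\bigl\langle(|u|+|v|+h)^{p-1}\bigr\rangle\le\bigl(C(1+h)\bigr)^{p-1},\qquad h\ge0,
\end{equation}
with an absolute constant $C$.

For $0<t<1$ consider
\[
\Psi(a+ib):=\re(|a|+t+ib)^p-pt^{p-1}|a| .
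\]
This function is continuous, even in $a$, and harmonic for $a\ne0$. Moreover,
\[
\partial_a\Psi(0^++ib)=p\bigl(\re(t+ib)^{p-1}-t^{p-1}\bigr)\ge0,
\]
because $\cos((p-1)\varphi)\ge\cos^{p-1}\varphi$ for $|\varphi|<\pi/2$, by the concavity of $\log\cos$. Hence $\Psi$ is subharmonic. It is nonnegative on the real axis, by the convexity of $a\mapsto a^p$. Consequently $\av{\Psi(u+iv)}\ge0$, that is,
\[
\av{\re(|u|+t+iv)^p}\ge pt^{p-1}.
\]
Removing $t$ changes the integrand by at most $pt(|u|+|v|+t)^{p-1}$. We take $t=1/q$ and use \eqref{eq:kol} to get
\begin{equation}\label{eq:flux}
\av{\re(|u|+iv)^p}\ge p\bigl(q^{1-p}-C/q\bigr)=1-o(1)\qquad(q\to\infty),
\end{equation}
uniformly in $f$.

Pichorides' pointwise inequality \cite{Pi} states that, for $1<p\le2$ and real $a,b$,
\[
|b|^p\le\cp^p|a|^p-\beta_p\re(|a|+ib)^p,\qquad\beta_p:=\frac{\sin^{p-1}(\pi/2p)}{\cos(\pi/2p)} .
\]
Here $\beta_p/\cp^p=\cos^{p-1}(\pi/2p)/\sin(\pi/2p)\to1$ as $p\to1$. Together with \eqref{eq:flux}, this gives
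\[
\av{|v|^p}\le\cp^p\av{|u|^p}-(1-o(1))\cp^p .
\]
Finally, by \eqref{eq:kol},
\[
\av{(|v|+h)^p-|v|^p}\le ph\av{(|v|+h)^{p-1}}\le pC^{p-1}(1+h)^p\le p(2C)^{p-1}(1+h^p).
\]
Since $p(2C)^{p-1}\to1$ and $\cp\to\infty$, the lemma follows.
\end{proof}

\subsection{Averaging over segments}
For the rest of the section, $G$ is any finite group of orthogonal maps of $\R^n$, and $d$ is its orbit distance. The function $\delta\ge0$ is any $G$-invariant $1$-Lipschitz function which is positive almost everywhere, and $\Omega=\{\delta>0\}$. Norms refer to Lebesgue measure. Constants depend only on $n$ and $|G|$ unless we say otherwise.

The measure $d\nu(\theta)=\pi a_n\ip\theta\xi_+\,d\theta$ is a probability measure on the unit sphere. In polar coordinates $z=s\theta$, with $s\in\R$ and $\ip\theta\xi>0$,
\begin{equation}\label{eq:rot}
K(z)\,dz=\frac{ds}{\pi s}\,d\nu(\theta).
\end{equation}

Fix $0<\lambda\le1/100$. On each component of $\Omega\cap(z+\R\theta)$, where $z\in\theta^\perp$, introduce a coordinate $\tau$ by $d\tau=ds/(\lambda\delta)$. Since $\delta$ is Lipschitz, $\tau$ maps the component onto $\R$. Consider the segments
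\[
I=\{b<\tau<b+1\},\qquad b\in\R,
\]
oriented by $\theta$. On such a segment $\delta$ varies by a factor at most $e^\lambda$, so $e^{-\lambda}\le|I|/(\lambda\delta)\le e^\lambda$. Let $\Pi$ be the measure on segments given by $d\nu(\theta)\,dz\,db$, summed over the components. Every point of a component is covered with $db$-measure one. Hence
\begin{equation}\label{eq:cover}
\int\Bigl(\int_I\varphi\,ds\Bigr)d\Pi(I)=\int_{\R^n}\varphi\,dx .
\end{equation}

Define $S_\lambda\varphi(x)$ as the average of $\av\varphi_I$ over the segments containing $x$, with respect to $d\nu\,db$. Then $\int\psi\,S_\lambda\varphi\,dx=\int|I|\av\varphi_I\av\psi_I\,d\Pi$. So $S_\lambda$ is a symmetric Markov operator, and $S_\lambda\varphi(x)$ is an average of $\varphi$ over points of $B(x,2\lambda\delta(x))$. For real $f,g\in C_c^\infty(\Omega)$, set
\[
\mathcal B_\lambda(f,g):=\int\Bigl(\int_Ig\,\mathcal H_If\,ds\Bigr)d\Pi(I),\qquad
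\MM_\lambda(f,g):=\bigl\|S_\lambda|f|\bigr\|_p\,\bigl\|S_\lambda|g|\bigr\|_q .
\]

\begin{proposition}\label{prop:block}
For every $\varepsilon\in(0,1)$ and $q\ge q_{\varepsilon/2}$,
\begin{equation}\label{eq:reserve}
|\mathcal B_\lambda(f,g)|+(1-\varepsilon)\cp\MM_\lambda(f,g)\le\cp\|f\|_p\|g\|_q .
\end{equation}
The form $\mathcal B_\lambda$ has principal value kernel $K(x-y)\omega_\lambda(x,y)$, where $\omega_\lambda(x,y)=0$ for $|x-y|>2\lambda\delta(y)$ and
\begin{equation}\label{eq:omega}
|\omega_\lambda(x,y)-1|\le C\min\Bigl\{1,\frac{|x-y|}{\lambda\delta(y)}\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $g\neq0$. Let $U^p=\int|I|\av{|f|}_I^p\,d\Pi$ and $V^q=\int|I|\av{|g|}_I^q\,d\Pi$. Jensen's inequality gives $\MM_\lambda(f,g)\le UV$. Choose
\[
h_I:=(1-\varepsilon)\cp U\bigl(\av{|g|}_I/V\bigr)^{q-1}.
\]
Then
\[
\int|I|h_I\av{|g|}_I\,d\Pi=(1-\varepsilon)\cp UV,\qquad
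\Bigl(1+\frac\varepsilon2\Bigr)\int|I|h_I^p\,d\Pi\le\Bigl(1-\frac\varepsilon2\Bigr)\cp^pU^p .
\]
Integrating Lemma~\ref{lem:circle} and using \eqref{eq:cover}, we get
\[
\int\!\!\int_I(|\mathcal H_If|+h_I)^p\,ds\,d\Pi\le\cp^p\|f\|_p^p .
\]
The left side of \eqref{eq:reserve} is at most $\int\!\int_I(|\mathcal H_If|+h_I)|g|\,ds\,d\Pi$, so H\"older's inequality proves \eqref{eq:reserve}.

The kernels of the operators $\mathcal H_I$ are antisymmetric. Replacing $f(y)g(x)$ by $\frac12(f(y)g(x)-f(x)g(y))$ makes all integrals absolutely convergent. Fubini's theorem and \eqref{eq:rot} then give the stated form of the kernel, with
\[
\omega_\lambda(x,y)=\int\ind_{\{x,y\in I\}}\,\frac{\pi\rho}{|I|}\cot\frac{\pi\rho}{|I|}\,db,\qquad\rho:=|x-y| .
\]
If no segment contains both points, then $\omega_\lambda=0$ and $\rho\ge c\lambda\delta(y)$, so \eqref{eq:omega} holds. Otherwise $\rho\le2\lambda\delta(y)$ and $\varsigma:=|\tau(x)-\tau(y)|\le C\rho/(\lambda\delta(y))$. The admissible values of $b$ have measure $1-\varsigma$. For each of them $|I|-\rho\ge c\lambda\delta(y)(1-\varsigma)$, and
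\[
\Bigl|\frac{\pi\rho}{|I|}\cot\frac{\pi\rho}{|I|}-1\Bigr|\le\frac{C\rho}{|I|-\rho}.
\]
Hence $|\omega_\lambda-(1-\varsigma)|\le C\rho/(\lambda\delta(y))$, which gives \eqref{eq:omega}.
\end{proof}

\subsection{The stability theorem}
We identify a kernel $N(x,y)$ with the operator $f\mapsto\int N(\cdot,y)f(y)\,dy$.

\begin{definition}\label{def:maj}
A kernel $\widetilde N\ge0$ is a \emph{$\lambda$-majorant} of $N$ if $|N(x,y)|\le\widetilde N(x',y')$ whenever $x,y\in\Omega$, $|x-x'|\le2\lambda\delta(x)$ and $|y-y'|\le2\lambda\delta(y)$.
\end{definition}

In that case $|N|\le(S_\lambda\otimes S_\lambda)\widetilde N$. The symmetry of $S_\lambda$ then gives
\begin{equation}\label{eq:maj}
\iint|N(x,y)f(y)g(x)|\,dx\,dy\le\|\widetilde N\|_{L^p\to L^p}\,\MM_\lambda(f,g).
\end{equation}
Define the local Riesz form by
\[
\mathcal L(f,g):=\lim_{\varepsilon\to0}\iint_{\varepsilon<|x-y|<\delta(y)/10}K(x-y)f(y)g(x)\,dx\,dy .
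\]

\begin{theorem}\label{thm:stab}
Given $A>0$, $0<\vartheta<1$ and $0<\lambda\le1/100$, there is $q_0=q_0(n,|G|,A,\vartheta,\lambda)$ with the following property. Let $q\ge q_0$, and suppose that an operator $T$ satisfies
\begin{equation}\label{eq:form}
\int g\,Tf\,dx=\mathcal L(f,g)+\iint(E+F)(x,y)f(y)g(x)\,dx\,dy
\end{equation}
for all real $f,g\in C_c^\infty(\Omega)$, where
\begin{enumerate}
\item[\rm(i)] $|E(x,y)|\le A\,\delta(y)^{-1/2}d(x,y)^{1/2-n}\ind_{\{d(x,y)<\delta(y)/10\}}$;
\item[\rm(ii)] $F$ has a $\lambda$-majorant of norm at most $(1-\vartheta)\cp$ on $L^p(\R^n)$.
\end{enumerate}
Then $\|Tf\|_p\le\cp\|f\|_p$ for all such $f$.
\end{theorem}

\begin{proof}
Put $\varepsilon=\vartheta/4$ and $\lambda_k=2^{-k}\lambda$. Consider the probability weights
\[
t_0=1-\varepsilon,\qquad t_k=\varepsilon(\sqrt2-1)2^{-k/2}\quad(k\ge1),
\]
and the form $\mathcal B:=\sum_kt_k\mathcal B_{\lambda_k}$. Write $\MM_k=\MM_{\lambda_k}(f,g)$. By \eqref{eq:reserve}, for $q\ge q_{\varepsilon/2}$,
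\begin{equation}\label{eq:budget}
|\mathcal B(f,g)|+(1-\varepsilon)\cp\sum_{k\ge0}t_k\MM_k\le\cp\|f\|_p\|g\|_q .
\end{equation}

For $\rho>0$ we have $\sum_k2^{-k/2}\min\{1,2^k\rho\}\le C\rho^{1/2}$. By \eqref{eq:omega}, the form $\mathcal L-\mathcal B$ therefore has a kernel satisfying (i) with the constant $C\lambda^{-1/2}$. Thus \eqref{eq:form} holds with $\mathcal B$ in place of $\mathcal L$ and with a new kernel $E'$ in place of $E$. This kernel satisfies (i) with $A'=A+C\lambda^{-1/2}$, so
\[
|E'|\le CA'\sum_{k\ge0}2^{-k/2}N_k,\qquad N_k(x,y):=(2^{-k}\delta(y))^{-n}\ind_{\{d(x,y)\le2^{-k}\delta(y)/10\}} .
\]
Since $\lambda\le1/100$, the kernel
\[
C(2^{-k}\delta(y))^{-n}\ind_{\{d(x,y)\le2^{-k}\delta(y)/5\}}
\]
is a $\lambda_k$-majorant of $N_k$. On its support $\delta(x)\asymp\delta(y)$. Its integrals in $x$ and in $y$ are therefore bounded by $C$, and so is its norm on every $L^p$. By \eqref{eq:maj} and (ii),
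\[
\Bigl|\int g\,Tf\,dx\Bigr|\le|\mathcal B(f,g)|+CA'\sum_{k\ge0}2^{-k/2}\MM_k+(1-\vartheta)\cp\MM_0 .
\]

We compare this with \eqref{eq:budget}. Note that $(1-\varepsilon)t_0\ge1-\vartheta/2$. The right side is thus at most $\cp\|f\|_p\|g\|_q$ as soon as
\[
CA'\le\cp\min\{\vartheta/2,\ (1-\varepsilon)\varepsilon(\sqrt2-1)\}.
\]
This holds for all large $q$.
\end{proof}

\section{Exact norms for general root systems}\label{s5}

We return to the notation of Section~\ref{s2}, and let $q=p/(p-1)$. The operator
\[
\widetilde Rf:=w^{1/p}R_\xi(w^{-1/p}f)
\]
has the same norm on $L^p(\R^n)$ as $R_\xi$ has on $L^p(dw)$. Put $\widetilde Q_r(x,y):=w(x)^{1/p}Q_r(x,y)w(y)^{1/q}$ and
\[
F(x,y):=\ind_{\{d(x,y)\ge\delta(y)/10\}}\int_0^\infty\widetilde Q_r(x,y)\frac{dr}r .
\]

\subsection{The local part}

\begin{proposition}\label{prop:local}
For every $1<p<\infty$, the operator $\widetilde R$ satisfies \eqref{eq:form} with this $F$ and with a kernel $E$ obeying {\rm(i)}. The constant $A$ is independent of $p$ and $\xi$.
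\end{proposition}

\begin{proof}
Let $d=d(x,y)<\delta/10$, where $\delta=\delta(y)$. Then $w(x)\asymp w(y)$. We claim that, for all $r>0$,
\begin{equation}\label{eq:loc}
\bigl|\widetilde Q_r(x,y)-Q_r^0(x-y)\ind_{\{|x-y|<\delta/10\}}\bigr|\le C\min\Bigl\{1,\frac r\delta\Bigr\}r^{-n}e^{-cd^2/r^2}.
\end{equation}
If $r\ge\delta$, or if $|x-y|\ge\delta/10$, this follows from the first bound in \eqref{eq:Q} and $w_r\ge w$. In the remaining case $d=|x-y|$ and $(w(y)/w(x))^{1/q}=1+O(d/\delta)$, so \eqref{eq:loc} follows from Lemma~\ref{lem:short}.

Let $E(x,y)$ be the integral of the difference in \eqref{eq:loc} against $dr/r$. The inequality $\min\{1,r/\delta\}\le(r/\delta)^{1/2}$ gives (i). Now insert \eqref{eq:RQ} into $\int g\,\widetilde Rf\,dx$. The Euclidean term converges to $\mathcal L(f,g)$. The other two terms converge absolutely, by \eqref{eq:loc} and \eqref{eq:Q}.
\end{proof}

\subsection{The long-range part}

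\begin{proposition}\label{prop:far}
There are $\lambda\in(0,1/100]$ and $\vartheta>0$, depending only on $n,\RR,\kappa$, such that $F$ satisfies {\rm(ii)} for all large $q$, uniformly in $\xi$.
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $\lambda$.\emph{Step 1: a majorant.} Let $d(x,y)\ge\delta(y)/10$, and let $x',y'$ be as in Definition~\ref{def:maj}. Suppose first that $r\ge\delta(y')$, so that $r\ge\delta(y)/2$. Since $\delta(x)\le\delta(y)+d(x,y)$,
\[
|x-x'|+|y-y'|\le2\lambda\bigl(4r+d(x,y)\bigr).
\]
Along the segment from $(x,y)$ to $(x',y')$, the quantities $1+d/r$ and $w_r(y)$ therefore change by bounded factors only. The gradient bound in \eqref{eq:Q} gives
\[
|Q_r(x,y)|\le|Q_r(x',y')|+C_1\lambda\,\GG_r(x',y').
\]
For the remaining scales, use $w_r(y)\ge w(y)\ge c\,w_{\delta(y)}(y)$ and $d(x,y)\ge\delta(y)/10$ to get
\[
\int_0^{\delta(y')}|Q_r(x,y)|\frac{dr}r\le C\GG_{\delta(y)}(x,y)\le C\GG_{\delta(y')}(x',y').
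\]
Also, $w(x)\le(1+C\lambda)w(x')$, and similarly for $y$. Hence $(1+C\lambda)w(x)^{1/p}\NN(x,y)w(y)^{1/q}$ is a $\lambda$-majorant of $F$, where
\[
\NN(x,y):=\int_{\delta(y)}^\infty\bigl(|Q_r|+C_1\lambda\GG_r\bigr)(x,y)\frac{dr}r+C\GG_{\delta(y)}(x,y).
\]
It remains to estimate the norm of $\NN$ on $L^p(dw)$.

\emph{Step 2: the test function.} With $c_*$ from Corollary~\ref{cor:mass}, set
\[
\eta:=\frac{c_*}{4(1+2\gamma)},\qquad\phi:=(\delta w)^{\eta-1},\qquad\phi_r:=\bigl((\delta+r)w_r\bigr)^{\eta-1}\le\phi .
\]
We have $\phi w=\delta^{\eta-1}w^\eta$ and $\delta^{\eta-1}\le C\sum_\alpha|\ip\alpha\cdot|^{\eta-1}$. By invariance, \eqref{eq:temp} and \eqref{eq:gauss},
\begin{equation}\label{eq:phi}
\int\GG_r(x,y)\phi(x)\,dw(x)\le C\phi_r(y).
\end{equation}
The same bound holds with $x$ and $y$ interchanged. By Schur's test, $\|\NN\|\le A_1^{1/q}A_2^{1/p}$ provided that
\[
\int\NN(x,y)\phi(y)\,dw(y)\le A_1\phi(x),\qquad\int\NN(x,y)\phi(x)^{p-1}\,dw(x)\le A_2\phi(y)^{p-1}.
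\]

\emph{Step 3: the first condition.} We have $\NN\le C\int_{\delta(y)}^\infty\GG_r\frac{dr}r$. If $\delta(y)\le r$, then $\delta(x)\le r+d(x,y)$. So \eqref{eq:phi} gives
\begin{align*}
\int\NN(x,y)\phi(y)\,dw(y)&\le C\int_0^\infty e^{-c\delta(x)^2/r^2}\phi_r(x)\frac{dr}r\\
&\le C\phi(x)\int_0^\infty e^{-c/r^2}(1+r)^{\eta-1}\frac{dr}r .
\end{align*}
Thus we may take $A_1=C$.

\emph{Step 4: the second condition.} Put $s=p-1=1/(q-1)$. For $Z\ge0$ we have $Z^s\le1+sZ$. Apply this with $Z=\phi(x)/\phi_r(y)$. Corollary~\ref{cor:mass} and \eqref{eq:phi} give, for $r\ge\delta(y)$,
\[
\int\bigl(|Q_r|+C_1\lambda\GG_r\bigr)(x,y)\Bigl(\frac{\phi(x)}{\phi_r(y)}\Bigr)^sdw(x)\le\frac2\pi\bigl(\Sigma_r(y)-c_*\bigr)+e_r(y)+C(\lambda+s).
\]
Take $\lambda$ and $s$ so small that $C(\lambda+s)\le c_*/\pi$. The function $L(r):=\log(\phi(y)/\phi_r(y))$ is nonnegative and satisfies $rL'(r)=(1-\eta)\Sigma_r(y)$. Since $\Sigma_r\le1+2\gamma$,
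\[
\Sigma_r(y)-\frac{c_*}2\le(1-2\eta)\Sigma_r(y)\le(1-\eta)\,rL'(r).
\]
The term $C\GG_{\delta(y)}$ in $\NN$ contributes $O(\phi(y)^s)$ in the same way. Therefore
\[
\phi(y)^{-s}\int\NN(x,y)\phi(x)^s\,dw(x)\le\frac2\pi(1-\eta)\int_{\delta(y)}^\infty L'(r)e^{-sL(r)}\,dr+C\le\frac2\pi(1-\eta)q+C .
\]

The majorant thus has norm at most $(1+C\lambda)C^{1/q}\bigl(\frac2\pi(1-\eta)q+C\bigr)$. Fix $\lambda$ so that also $(1+C\lambda)(1-\eta)\le1-\eta/2$. Then (ii) holds with $\vartheta=\eta/4$ for all large $q$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
By Propositions~\ref{prop:local} and~\ref{prop:far}, Theorem~\ref{thm:stab} applies to $\widetilde R$ for all large $q$, uniformly in $\xi$. Since $C_c^\infty(\Omega)$ is dense, $\|R_\xi\|\le\cp$ for $p$ near $1$. The identity $R_\xi^*=-R_\xi$ gives the same bound for large $p$.

The lower bound holds for every $p$. Fix $x_0\in\Omega$ and $f,g\in C_c^\infty(\R^n)$. Put $f_\rho=f((\cdot-x_0)/\rho)$, and define $g_\rho$ likewise. Let $R^0_\xi$ be the Euclidean Riesz transform. By Proposition~\ref{prop:local}, as $\rho\to0$,
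\[
\rho^{-n}\int g_\rho\,\widetilde Rf_\rho\,dx=\int g\,R^0_\xi f\,dx+O(\rho^{1/2}).
\]
Hence $\|R_\xi\|\ge\|R^0_\xi\|=\cp$, by \cite{IM}.

The last formula remains true if $f_\rho$ is replaced by $\sum_{\sigma\in G}f_\rho\circ\sigma$, because the new terms involve only $E$. If $G\xi\subset\{\pm\xi\}$, then $|\widetilde R\varphi|$ is invariant whenever $\varphi$ is. The ratio of their norms can then be computed on the chamber of $x_0$. This proves sharpness on invariant functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
For real $f$, the average of $|R_\xi f|^p=|\ip{\mathbf Rf}\xi|^p$ over the unit sphere is $m_{n,p}^p|\mathbf Rf|^p$. Integrate and apply Theorem~\ref{A}. Finally, $m_{n,p}\to1$ as $p\to\infty$.
\end{proof}

\section{The one-dimensional case}\label{s6}

\begin{proof}[Proof of Theorem~\ref{B}]
The lower bounds, including the one for even functions, were just proved. For the upper bound, let $p\le3/2$ and $\mu:=2\kappa>0$, so that $\mathbf N=1+\mu$. We apply Theorem~\ref{thm:stab} with $G=\{\pm1\}$ and $\delta(x)=|x|/\mathbf N$. All constants in this proof are absolute.

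\emph{Step 1: the kernel.} Put $\Xi(z)=\Gamma(z+\frac12)/\Gamma(z)$ and
\[
b_m:=\Biggl(\frac{\Xi\bigl(\frac{m+1+\mu}2\bigr)}{\Xi\bigl(\frac{m+1}2\bigr)}\Biggr)^{(-1)^m},\qquad
\varpi(t):=\begin{cases}e^{-t/q},&t>0,\\ e^{-|t|/p},&t<0.\end{cases}
\]
Let $\mathsf B$ be the Bessel conjugate operator on $L^p((0,\infty),x^\mu dx)$. By \cite[Lemma 3.3]{BO}, the isometry $f\mapsto e^{\mathbf Nt/p}f(e^t)$ turns $\mathsf B$ into principal value convolution with the kernel
\[
\frac2\pi\varpi(t)^{\mathbf N}\sum_{m\text{ even}}b_me^{-mt}\quad(t>0),\qquad-\frac2\pi\varpi(t)^{\mathbf N}\sum_{m\text{ odd}}b_me^{-m|t|}\quad(t<0).
\]
The operator $H_\kappa$ acts as $\mathsf B$ from even to odd functions, and as $-\mathsf B^*$ from odd to even functions. With $t=\log|x/y|$, the kernel of $\widetilde R$ is therefore
\begin{equation}\label{eq:one}
\frac{\sgn(x-y)}{\pi|x|^{1/p}|y|^{1/q}}\,\varpi(t)\sum_{m\ge0}\sgn(xy)^m\,b_m\varpi(t)^\mu e^{-m|t|}.
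\end{equation}
For $\mu=0$ this is the kernel $1/(\pi(x-y))$ of the Hilbert transform $H$.

The digamma integral shows that
\[
\frac{z\,\Xi'(z)}{\Xi(z)}=\int_0^\infty\frac{e^{-u}\,du}{1+e^{-u/(2z)}}
\]
is positive and decreasing, and equals $\log2$ at $z=\frac12$. Also $\Xi(z)\asymp\sqrt z$ for $z\ge\frac12$. Hence
\begin{equation}\label{eq:bm}
1\le b_0\le\mathbf N^{\log2},\qquad|b_m-1|\le C\frac{\min\{\mu,\sqrt\mu\}}{\sqrt{m+1}} .
\end{equation}

\emph{Step 2: the local part.} If $d(x,y)<\delta(y)/10$, then $|t|\asymp d(x,y)/|y|$ and $\mathbf N|t|\le1$. We have $|b_m\varpi^\mu-1|\le|b_m-1|+\mu|t|$. So the kernel of $\widetilde R-H$ is bounded there by
\begin{equation}\label{eq:oneloc}
\frac C{|y|}\,\frac{\min\{\mu,\sqrt\mu\}}{|t|^{1/2}}\le C\min\{\mu,1\}\,\delta(y)^{-1/2}d(x,y)^{-1/2}.
\end{equation}
For $xy<0$, the kernel of $H$ is $O(1/|y|)$. Thus $\widetilde R$ satisfies (i) with an absolute constant.

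We let $F$ be the kernel of the operator under consideration, restricted to $d(x,y)\ge\delta(y)/10$. On this set $|t|\ge1/(20\mathbf N)$. The displacements in Definition~\ref{def:maj} change $t$ by at most $5\lambda/\mathbf N$, and they change $|x|^{-1/p}|y|^{-1/q}$ by a factor at most $1+C\lambda$. Note also that a nonnegative kernel $\frac1\pi|x|^{-1/p}|y|^{-1/q}k(\log|x/y|)$ has norm at most $\frac2\pi\int_\R k$ on $L^p(\R)$.

\emph{Step 3: the case $\mu\ge1/10$.} For $|t|\ge1/(20\mathbf N)$, \eqref{eq:bm} gives $\sum_{m\ge1}b_me^{-m|t|}\le C\sqrt{\mathbf N/|t|}$. Hence $F$ has a $\lambda$-majorant of the above form with
\[
k(t)=(1+C\lambda)\,\varpi(t)^{\mathbf N}\bigl(b_0+C\sqrt{\mathbf N/|t|}\bigr),\qquad
\int_\R k\le(1+C\lambda)\Bigl(\frac{b_0}{\mathbf N}\,q+C\sqrt q\Bigr).
\]
Here $b_0/\mathbf N\le(11/10)^{\log2-1}<1$. So (ii) holds for all large $q$ with absolute $\lambda$ and $\vartheta$, and Theorem~\ref{thm:stab} applies.

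\emph{Step 4: the case $\mu<1/10$.} The margin in Step 3 vanishes as $\mu\to0$, so we extrapolate from $H$. Write
\[
\widetilde R=(1-3\mu)H+3\mu T,\qquad T:=H+\frac{\widetilde R-H}{3\mu}.
\]
It suffices to prove that $\|T\|\le\cp$. By \eqref{eq:oneloc}, $T$ satisfies (i) with an absolute constant. Its kernel is \eqref{eq:one} with $b_m\varpi^\mu$ replaced by
\[
1+\frac{b_m\varpi^\mu-1}{3\mu}=O(1+|t|).
\]
Assume $|t|\ge1/22$. The term with $m=0$ contributes $\Theta(t/q)$ for $t>0$, where
\[
\Theta(s):=e^{-s}\Bigl(1+\frac{b_0e^{-\mu s}-1}{3\mu}\Bigr),\qquad|\Theta(s)|+|\Theta'(s)|\le C(1+s)e^{-s}.
\]
All other terms together contribute $O((1+|t|)e^{-2|t|/3})$. Hence $F$ has a $\lambda$-majorant with
\[
k(t)=(1+C\lambda)\ind_{\{t>0\}}\Bigl(|\Theta(t/q)|+\frac Cq\Bigl(1+\frac tq\Bigr)e^{-t/q}\Bigr)+C(1+|t|)e^{-2|t|/3}.
\]

Since $b_0e^{-\mu s}\ge1-\mu s$, the negative part of $\Theta$ is at most $\frac13(s-3)_+e^{-s}$. By \eqref{eq:bm}, $1-b_0/\mathbf N\ge1-(1+\mu)^{\log2-1}\ge\mu/4$. Therefore
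\[
\int_0^\infty|\Theta|\,ds\le1-\frac{1-b_0/\mathbf N}{3\mu}+\frac23e^{-3}\le1-\frac1{12}+\frac1{30}=\frac{19}{20}.
\]
Thus $\int k\le(1+C\lambda)\frac{19}{20}q+C$, and Theorem~\ref{thm:stab} applies again with absolute constants. This proves the upper bound for $p$ near $1$. Duality gives it for large $p$.
\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was written by an AI system. It has not been refereed.

\end{document}
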